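\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\textbf{Revelation Principles for Sequential-Move Games: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{xiong} shows that, under a dissectible, monotonic and normal solution notion, a social choice function is implementable by a sequential-move game exactly when a canonical operator is achievable. We derive this result from one lemma about a single agent: the canonical operator selects her finest incentive-compatible partition of types. Necessity is then an induction along one play, and sufficiency consists of asking the agents to name their cells. Type spaces are arbitrary. For obvious dominance and strong-obvious dominance, the argument applies directly to general games, so the usual reduction to perfect information becomes a corollary. We also give a brief proof of the companion result for additive solution notions.
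\end{abstract}

\section{Introduction}

A designer who uses simultaneous-move games can test implementability by inspecting the direct mechanism (e.g., \citealp{myerson}). Under obvious dominance \citep{li} and strong-obvious dominance \citep{pt}, the order of moves matters, and this test is no longer valid. \citet{bg}, \citet{ag}, \citet{mackenzie} and \citet{pt} narrow the search to perfect-information games, but many candidates remain. This raises a question:
\[
\left(
\begin{array}{c}
\text{is there one procedure, computed from the primitives,}\\
\text{that succeeds whenever some sequential-move mechanism does?}
\end{array}
\right)
\]

\citet{gl} answer yes for obvious dominance: repeatedly ask each agent the finest question that she can obviously answer. \citet{xiong} answers yes for a general class of monotonic solution notions, which also contains strong-obvious dominance. The procedure there is the iteration of a \emph{canonical operator}. We give a simpler proof of this main theorem (Proposition 2 in \citealp{xiong}) and of its two applications (Theorems 4 and 5 there).

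The proof in \citet{xiong} rests on five lemmas and three auxiliary lemmas. Its applications also require a reduction to perfect information and a pruning of the game. The proof of Theorem 1 in \citet{gl} is shorter, but covers obvious dominance only. It starts from the same reduction and studies binary questions. It shows that they survive restriction, that their answers are closed under intersections and unions, and that the minimal answers form a partition. It then compares a round-robin procedure with a path of binary questions. This route is closed for strong-obvious dominance, under which a question may be incentive compatible although none of its binary coarsenings is.\footnote{Take one agent with types $1,2,3$, let $f(k)=x_k$, and let type $k$ rank $x_k\succ x_{k+1}\succ x_{k+2}$, with indices modulo $3$. Naming her type is strong-obviously dominant. If types $k$ and $k+1$ are pooled against $k+2$, then type $k+1$ risks $x_k$, while deviating gives her $x_{k+2}$.}

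We use a single lemma, in which no game appears (Lemma \ref{lem:finest}). Its first part gives sufficiency, and its second part gives necessity. We need no calculus of binary questions, and we never transform the implementing game. We also do not prove separately that the operator is increasing, that it is a lower bound for induced operators, or that the two forms of achievability in \citet{xiong} agree.

The results, the canonical operator and the game built from it are Xiong's. The greedy principle, the comparison along a play, and the description of cells as connected components appear for obvious dominance in \citet{gl}. Similar decompositions characterize private computation in \citet{kushilevitz} and contextual privacy in \citet{hh}. The second part of our lemma is the standard induction that places a least fixed point below every other. Our contribution is the shorter route through these ideas.

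Section \ref{sec:summary} outlines the argument. Sections \ref{sec:model} and \ref{sec:tools} give the model and the tools. Section \ref{sec:additive} treats additive notions for completeness. Section \ref{sec:monotonic}, which does not depend on it, proves the main theorem. Section \ref{sec:conclusion} concludes.

\section{The argument: a conceptual summary}\label{sec:summary}

At each point of a game, the states that remain possible form a product set. A move partitions the remaining types of one agent. Call the partition \emph{safe} if no type has an incentive to imitate a type in another cell.

Every such incentive forces two types into the same cell. Larger cells, and more uncertainty about the opponents, create more incentives to imitate. So if we start from singletons and merge only when forced, we reach a safe partition that is finer than every safe partition available with less information. A designer who always uses this partition knows, after $k$ rounds, at least as much as any implementing game reveals in $k$ moves. Conversely, since her partitions are safe, her procedure is itself an incentive-compatible game.

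\section{Model}\label{sec:model}

We work in the model of \citet{xiong}. The set $\mathcal I$ of agents is finite, and $\Theta=\times_{i\in\mathcal I}\Theta_i$ is an arbitrary nonempty product of type sets. Type $t\in\Theta_i$ has utility $u_i^t:\mathcal X\to\mathbb R$ over outcomes. We fix a social choice function $f:\Theta\to\mathcal X$. A \emph{box} is a nonempty product set $E=\times_iE_i\subseteq\Theta$. For a partition $Q$, we write $Q(t)$ for the cell containing $t$.

\subsection{Mechanisms and strategies}

A mechanism $G$ is an extensive game form whose histories have length at most some $K\in\mathbb N$. One agent $\phi(h)$ moves at each non-terminal history $h$, and $h\sim h'$ means that $h$ and $h'$ lie in the same information set. Each terminal history $z$ has an outcome $g(z)$. The game has \emph{perfect recall} if, whenever $h\sim h'$, each action that $\phi(h)$ takes on the way to $h'$ is also taken, at the same information set, on the way to $h$.

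A behavior strategy $B_i$ selects an available action at each information set of $i$. A profile $B$ determines a play, which ends at a terminal history $T(B)$. A strategy $S_i$ assigns a behavior strategy $S_i(t)$ to each type $t$. The profile $S$ \emph{implements} $f$ if $g(T(S(\theta)))=f(\theta)$ for all $\theta$.

Given $[G,S]$, let $E_j^h$ be the set of types of $j$ whose behavior strategies prescribe all of $j$'s moves on the way to $h$. Then $E^h=\times_jE_j^h$ is the set of states whose play passes through $h$. We call $h$ \emph{reached} if $E^h\neq\varnothing$. For a reached non-terminal $h$ with $\phi(h)=i$, let
\begin{itemize}
\item $Q^h$ be the partition of $E_i^h$ according to the action taken at $h$;
\item $F^h\supseteq E^h_{-i}$ be the union of the sets $E_{-i}^{h'}$ over all reached $h'\sim h$.
\end{itemize}

\subsection{Solution concepts}\label{sec:concepts}

Consider a type $t$ of agent $i$, histories $h\sim h'$ of $i$, and profiles $B,B'$ such that
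\begin{equation}\label{eq:depart}
\left(
\begin{array}{c}
h\text{ lies on the plays of both }B\text{ and }(S_i(t),B_{-i}),\\
h'\text{ lies on the play of }B',\text{ and }B_i(h)=S_i(t)[h]\neq B_i'(h')
\end{array}
\right).
\end{equation}
The profile $S$ is \emph{strong-obviously dominant} if (\ref{eq:depart}) always implies\footnote{The displayed definition in \citet{xiong} takes the union of the two plays in the first line of (\ref{eq:depart}), while the accompanying text requires both to reach the information set. We follow the text.}
\begin{equation}\label{eq:dominant}
u_i^t\big(g(T(B))\big)\geq u_i^t\big(g(T(B'))\big).
\end{equation}
It is \emph{obviously dominant} if this implication holds whenever $B_i=S_i(t)$. We call $f$ \emph{SOSP} (respectively, \emph{OSP}) if it is implemented by a strong-obviously (respectively, obviously) dominant profile in some mechanism.

\section{Tools}\label{sec:tools}

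\subsection{Solution notions}

A \emph{solution notion} $\rho$ assigns a value $\rho_i(t,s,C,F)\in\{0,1\}$ to each agent $i$, types $t,s\in\Theta_i$, nonempty $C\subseteq\Theta_i$, and $F\subseteq\Theta_{-i}$. The value $0$ means that $t$ has an incentive to imitate $s$ when she is pooled with the types in $C$ and her opponents' types lie in $F$.\footnote{\citet{xiong} writes $\rho[f,(\gamma,E),\theta,\theta',i,\widehat E]$ and requires that, given $f$ and $i$, it depend only on $t=\theta_i$, $s=\theta_i'$, $C=\gamma_i[E,\theta]$ and $F=\widehat E_{-i}$. One could instead read that requirement as allowing dependence on the whole map $\gamma_i[E,\cdot]$. This changes nothing below: Xiong's dissectibility lets us replace $\gamma$ by the constant map with value $\gamma[E,\theta]$, and regularity removes $\gamma$ altogether.}

\begin{define}\label{def:properties}
A solution notion $\rho$ is
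\begin{itemize}
\item \emph{dissectible} if, for $t\in C$, we have $\rho_i(t,s,C,F)=0$ exactly when $\rho_i(t,s,\{t,c\},F)=0$ for some $c\in C$;
\item \emph{monotonic} if $\rho_i(t,s,C,F)=0$ and $F\subseteq F'$ imply $\rho_i(t,s,C,F')=0$;
\item \emph{normal} if $\rho_i(t,s,\{t\},E_{-i})=1$ whenever $f$ is constant on the box $E$ and $t,s\in E_i$.
\end{itemize}
\end{define}

Each property is implied by its namesake in \citet{xiong}, so we assume no more than is assumed there.\footnote{For dissectibility, apply Xiong's definition with $E=\Theta$ and $\gamma[E,\theta]=C\times\{\theta_{-i}\}$. Xiong's normality asks for the value $1$ for every $C$. We need only $C=\{t\}$. This is convenient, because strong-obvious dominance can violate the stronger version when $C\not\subseteq E_i$.} If $\rho$ is dissectible and monotonic, then for $t\in C\subseteq C'$ and $F\subseteq F'$,
\begin{equation}\label{eq:up}
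\rho_i(t,s,C,F)=0\ \Longrightarrow\ \rho_i(t,s,C',F')=0,
\end{equation}
because a witness $c\in C$ also belongs to $C'$.

\subsection{Safe partitions and implementation}

\begin{define}[safe partition]
A partition $Q$ of a set $A\subseteq\Theta_i$ is \emph{$F$-safe} if, for all $t,s\in A$,
\[
\rho_i(t,s,Q(t),F)=0\ \Longrightarrow\ s\in Q(t).
\]
\end{define}

Let $\mathcal{GS}^{\mathrm{PC}}$ be the set of pairs $[G,S]$ in which $G$ has perfect recall, every history is reached, and distinct histories have distinct boxes $E^h$.

\begin{define}[$\rho$-implementation]\label{def:implement}
We call $f$ \emph{$\rho$-implementable} if some $[G,S]\in\mathcal{GS}^{\mathrm{PC}}$ satisfies:
\begin{itemize}
\item[(a)] $f$ is constant on $E^z$ for every terminal $z$;
\item[(b)] $Q^h$ is $F^h$-safe for every non-terminal $h$.
\end{itemize}
\end{define}

This is Definition 8 of \citet{xiong}, written out. That definition uses the operator $\gamma^{[G,S]}$, which sends a non-terminal box $E^h$ and a state $\theta\in E^h$ to the next box on the play of $\theta$, and fixes all other boxes. It imposes two conditions. The first, $f$-achievability, says that the iterates from $\Theta$ arrive at boxes on which $f$ is constant. Since these iterates follow the play and stop at its terminal box, this is (a). The second, consistency, says that $\gamma_i^{[G,S]}[E,\theta]$ contains every type in $E_i$ that $\theta_i$ has an incentive to imitate, given her information. This is vacuous unless $E=E^h$ and $i=\phi(h)$, and in that case it is (b).

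\section{Implementation by simultaneous-move games}\label{sec:additive}

A solution notion is \emph{regular} if it does not depend on $C$, in which case we write $\rho_i(t,s,F)$. A regular notion is \emph{additive} if $\rho_i(t,s,\Theta_{-i})=1$ whenever $\Theta_{-i}$ can be partitioned into sets $F$ with $\rho_i(t,s,F)=1$. This is the additivity of \citet{xiong}, required only for partitions of $\Theta$ into sets $\Theta_i\times F$.

\begin{prop}[\citealp{xiong}, Proposition 1]\label{prop:additive}
Let $\rho$ be regular, normal and additive. Then $f$ is $\rho$-implementable if and only if $\rho_i(t,s,\Theta_{-i})=1$ for all $i$ and all $t,s\in\Theta_i$.
\end{prop}

The proof is in Appendix \ref{app:additive}. It uses Xiong's partition of $\Theta_{-i}$, and only the verification is shortened.

\section{Monotonic solution concepts}\label{sec:monotonic}

\subsection{The canonical operator and the main theorem}

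Fix a box $E$ and an agent $i$. Put $C_i^1(t)=\{t\}$ for each $t\in E_i$. Given the sets $C_i^n(\cdot)$, call $t,s\in E_i$ \emph{$n$-linked} if
\[
\rho_i(t,s,C_i^n(t),E_{-i})=0\quad\text{or}\quad\rho_i(s,t,C_i^n(s),E_{-i})=0.
\]
Let $C_i^{n+1}(t)$ consist of $C_i^n(t)$ and all types that are $n$-linked to a member of $C_i^n(t)$. For $\theta\in E$, define
\begin{equation}\label{eq:canonical}
P_i^E(t)=\bigcup_{n\geq1}C_i^n(t),\qquad
\gamma^{(\rho,f)}[E,\theta]=\times_{i\in\mathcal I}P_i^E(\theta_i).
\end{equation}

This is the canonical operator of \citet{xiong}. The recursion there runs on states. It starts from $\{\theta\}$, and at stage $n$ it adds each state of $E$ that is, in every coordinate, equal or $n$-linked to one state already collected. Since this test is coordinatewise, induction shows that the $n$-th set is $\times_iC_i^n(\theta_i)$. These sets increase and $\mathcal I$ is finite, so their union is the box in (\ref{eq:canonical}).

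Define the iterates
\[
D^0(\theta)=\Theta,\qquad D^{k+1}(\theta)=\gamma^{(\rho,f)}[D^k(\theta),\theta].
\]
They form a decreasing sequence of boxes containing $\theta$. The operator is \emph{achievable} if there is $N\in\mathbb N$ with $D^N(\theta)=\{\theta\}$ for all $\theta$.

\begin{prop}[\citealp{xiong}, Proposition 2]\label{prop:main}
Let $\rho$ be dissectible, monotonic and normal. Then $f$ is $\rho$-implementable if and only if $\gamma^{(\rho,f)}$ is achievable.
\end{prop}

\subsection{Proof of Proposition \ref{prop:main}}

We need one lemma, which is proved in Appendix \ref{app:finest}.

\begin{lemma}\label{lem:finest}
Let $\rho$ be dissectible and monotonic. Fix a box $E$ and an agent $i$.
\begin{itemize}
\item[(i)] The sets $P_i^E(t)$, $t\in E_i$, form an $E_{-i}$-safe partition $P_i^E$ of $E_i$.
\item[(ii)] If $Q$ is an $F$-safe partition of a set containing $E_i$, and $F\supseteq E_{-i}$, then $P_i^E(t)\subseteq Q(t)$ for all $t\in E_i$.
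\end{itemize}
\end{lemma}

\noindent\textbf{Proof of Proposition \ref{prop:main}, ``only if'':}
We use only the following consequence of Definition \ref{def:implement}, and no other property of $[G,S]$:
\begin{equation}\label{eq:weak}
\left(
\begin{array}{c}
f\text{ is constant on }E^z\text{ for every reached terminal }z,\text{ and}\\
\text{at every reached non-terminal }h,\ Q^h\text{ is }F\text{-safe for some }F\supseteq E^h_{-\phi(h)}
\end{array}
\right).
\end{equation}
Fix $\theta$, write $D^k=D^k(\theta)$, and let $h_0,\dots,h_L$ be the play at $\theta$, where $L\leq K$. We claim that $D^k\subseteq E^{h_k}$ for $k\leq L$. For $k=0$, both sides equal $\Theta$. Suppose that the claim holds for some $k<L$, and let $i=\phi(h_k)$. By Lemma \ref{lem:finest}(ii) with $E=D^k$,
\[
D^{k+1}\subseteq P_i^{D^k}(\theta_i)\times D^k_{-i}\subseteq Q^{h_k}(\theta_i)\times E^{h_k}_{-i}=E^{h_{k+1}}.
\]
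This proves the claim, so $f$ is constant on $D^L$. By normality, the partition of each $D_i^L$ into singletons is $D^L_{-i}$-safe. Lemma \ref{lem:finest}(ii) now gives $D^{L+1}=\{\theta\}$. Hence $D^{K+1}(\theta)=\{\theta\}$ for every $\theta$. $\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:main}, ``if'':}
Suppose that $D^N(\theta)=\{\theta\}$ for all $\theta$. Consider the following perfect-information game with $N$ rounds, which we call the \emph{canonical game}. A round starts with a box $E$, initially $\Theta$. In a fixed order, each agent $i$ publicly names a cell of $P_i^E$. If $P_i^E$ has only one cell, that cell is recorded without a move. The product of the cells starts the next round. Under $S$, each type names the cell containing it, and acts arbitrarily if there is none.

The cells of an agent are nested, so $E_j^h$ is the last cell of $j$ before $h$, or $\Theta_j$ if there is none. Thus every history is reached. Every move offers at least two cells, so boxes shrink strictly along each play. Histories on no common play have disjoint boxes. Since plays have length at most $N|\mathcal I|$, we have $[G,S]\in\mathcal{GS}^{\mathrm{PC}}$.

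At state $\theta$, round $k$ ends with the box $D^k(\theta)$. Every terminal box is therefore a singleton $\{\theta\}$, which gives (a), and we assign it the outcome $f(\theta)$. If $i$ moves at $h$ in a round that started with $E$, then $Q^h=P_i^E$ and $F^h=E^h_{-i}\subseteq E_{-i}$. Lemma \ref{lem:finest}(i) and monotonicity give (b). $\blacksquare$

\subsection{Obvious dominance and strong-obvious dominance}

Define two solution notions by
\begin{align*}
\rho_i^{\mathrm{OD}}(t,s,C,F)=1&\iff u_i^t(f(t,y))\geq u_i^t(f(s,y'))\quad\forall y,y'\in F,\\
\rho_i^{\mathrm{SOD}}(t,s,C,F)=1&\iff u_i^t(f(c,y))\geq u_i^t(f(s,y'))\quad\forall c\in C,\ \forall y,y'\in F.
\end{align*}
These are the minimum--maximum comparisons of \citet{xiong}, written so that no extremum need be attained. Both notions are dissectible and monotonic, because a failure is witnessed by one violated inequality. Both are normal, because the inequalities are equalities when $f$ is constant on the box.

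\begin{theo}[\citealp{xiong}, Theorem 4]\label{thm:od}
The function $f$ is OSP if and only if $\gamma^{(\rho^{\mathrm{OD}},f)}$ is achievable.
\end{theo}

\begin{theo}[\citealp{xiong}, Theorem 5]\label{thm:sod}
The function $f$ is SOSP if and only if $\gamma^{(\rho^{\mathrm{SOD}},f)}$ is achievable.
\end{theo}

\noindent\textbf{Proof of Theorems \ref{thm:od} and \ref{thm:sod}:}
Suppose that $S$ implements $f$ and is dominant, in the relevant sense, in an arbitrary mechanism. Then $f$ is constant on terminal boxes. Take a reached $h$ with $\phi(h)=i$, types $t,s\in E_i^h$ with $s\notin Q^h(t)$, and $y,y'\in E^h_{-i}$. Let $c=t$ for obvious dominance, and let $c\in Q^h(t)$ be arbitrary for strong-obvious dominance. Then (\ref{eq:depart}) holds with $h'=h$, $B=S(c,y)$ and $B'=S(s,y')$. So (\ref{eq:dominant}) gives $u_i^t(f(c,y))\geq u_i^t(f(s,y'))$, which says that $Q^h$ is $E^h_{-i}$-safe. Thus (\ref{eq:weak}) holds, and the operator is achievable.

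Conversely, suppose that the operator is achievable. In the canonical game, $S$ implements $f$. Assume (\ref{eq:depart}). Perfect information gives $h'=h$, and the first line of (\ref{eq:depart}) gives $t\in E_i^h$. The boxes of $T(B)$ and $T(B')$ are singletons $\{\theta\},\{\theta'\}\subseteq E^h$, with $\theta_i\in Q^h(t)$ and $\theta_i'\notin Q^h(t)$. If $B_i=S_i(t)$, then $t\in E_i^{T(B)}$, so $\theta_i=t$. In either case, the $E^h_{-i}$-safety of $Q^h$ gives $u_i^t(f(\theta))\geq u_i^t(f(\theta'))$, which is (\ref{eq:dominant}). $\blacksquare$

\medskip
The proof starts from any mechanism, even one with imperfect recall, and ends with a perfect-information game. It therefore also yields the reduction to perfect information in this model.

\section{Conclusion}\label{sec:conclusion}

The revelation principle for monotonic solution notions reduces to a fact about one agent and one box: there is a finest safe partition, and it becomes finer as the box shrinks. Its safety produces an implementing game. Its fineness shows that the canonical operator needs at most one more round than any implementing game needs moves.

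\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:additive}}\label{app:additive}

For the ``if'' part, let each agent with at least two types report her type without observing the other reports. With truthful strategies, this pair lies in $\mathcal{GS}^{\mathrm{PC}}$. Its terminal boxes are singletons, and $F^h=\Theta_{-i}$ whenever $i$ moves. So (a) and (b) hold.

For the ``only if'' part, take $[G,S]$ as in Definition \ref{def:implement}, and fix $i$ and $t,s\in\Theta_i$. Label each $y\in\Theta_{-i}$ as follows. If the plays at $(t,y)$ and $(s,y)$ coincide, the label is their terminal history. Otherwise they separate at a move of $i$, and the label is the information set of that move. The label classes partition $\Theta_{-i}$. By additivity, it suffices to show that $\rho_i(t,s,F)=1$ for each class $F$.

If the label is a terminal history $z$, then $t,s\in E_i^z$ and the class is $E^z_{-i}$. The conclusion follows from (a) and normality.

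Suppose that the label is the information set of a history $h$ at which two such plays separate. The class is contained in $F^h$. Conversely, let $h'\sim h$ and $y'\in E^{h'}_{-i}$. By perfect recall, each move of $i$ on the way to $h'$ is also made, at the same information set, on the way to $h$. Both $t$ and $s$ therefore make it. So the plays at $(t,y')$ and $(s,y')$ reach $h'$, and they separate there. The class thus equals $F^h$. Since $s\notin Q^h(t)$, the conclusion follows from (b). $\blacksquare$

\subsection{Proof of Lemma \ref{lem:finest}}\label{app:finest}

Write $C^n=C_i^n$ and $P=P_i^E$.

\medskip
\noindent\textbf{Part (i).} The sets $C^n(t)$ increase with $n$. By (\ref{eq:up}), types that are $n$-linked remain linked at every later stage. Join two types by an edge if they are linked at some stage. By construction, every member of $P(t)$ is connected to $t$. Moreover, no edge leaves $P(t)$. Indeed, if $r\in P(t)$ is joined to $s$, then for large $n$ we have $r\in C^n(t)$ and $r,s$ are $n$-linked, so $s\in C^{n+1}(t)$. The sets $P(t)$ are therefore the connected components of this graph, and they partition $E_i$.

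Now let $t,s\in E_i$ and $\rho_i(t,s,P(t),E_{-i})=0$. Dissectibility gives $c\in P(t)$ with $\rho_i(t,s,\{t,c\},E_{-i})=0$. Choose $n$ with $c\in C^n(t)$. By (\ref{eq:up}), $t$ and $s$ are $n$-linked, so $s\in P(t)$.

\medskip
\noindent\textbf{Part (ii).} We show by induction on $n$ that $C^n(t)\subseteq Q(t)$ for all $t\in E_i$. This is clear for $n=1$. If it holds for $n$, then (\ref{eq:up}) and the safety of $Q$ give, for all $r,s\in E_i$,
\[
\rho_i(r,s,C^n(r),E_{-i})=0\ \Longrightarrow\ \rho_i(r,s,Q(r),F)=0\ \Longrightarrow\ s\in Q(r).
\]
So $n$-linked types share a cell of $Q$, and hence $C^{n+1}(t)\subseteq Q(t)$. Taking the union over $n$ completes the proof. $\blacksquare$

\end{document}
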